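\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Cc}{\mathbf{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}

\title{On the Bennewitz conjecture: a direct proof from Green's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real limit-point differential expression of order $2n$ on $[0,\infty)$
has a Dirichlet and a Neumann Titchmarsh-Weyl matrix. Bennewitz
conjectured, and Brown and Marletta proved, that a HELP inequality holds
if these matrices are meromorphic and the ranks of their residues at the
origin add up to $n$. We give a short proof, which consists of inserting
two families of test functions into Green's formula. It uses no criterion
for the validity of HELP inequalities, and no Laurent coefficient other
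than the residues. We also prove the converse.
\end{abstract}

\section{Introduction}

In \cite{BM}, Brown and Marletta studied the differential expression
\[
\M[f]=\sum_{j=0}^{n}(-1)^j\bigl(p_jf^{(j)}\bigr)^{(j)}
\]
and the associated HELP inequality
\begin{equation}\label{help}
\left(\int_0^\infty\sum_{j=0}^n p_j|f^{(j)}|^2\,dx\right)^2
\le K\int_0^\infty|f|^2\,dx\int_0^\infty|\M[f]|^2\,dx .
\end{equation}
Our purpose is to simplify the proof of their main theorem, and we work in
their setting. Thus the $p_j$ are real and smooth on $[0,\infty)$, with
$p_n>0$ on $(0,\infty)$, and $\M$ is regular at $0$ and limit-point at
infinity. Regularity makes $1/p_n$ integrable near $0$, so $p_n(0)>0$.
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of
$L^2[0,\infty)$, and $\ip{\cdot}{\cdot}$ and $|\cdot|$ for those of
$\Cc^n$. The maximal domain $\Delta$ consists of those $f\in L^2$ for which
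$f^{(2n-1)}$ is locally absolutely continuous on $[0,\infty)$ and
$\M[f]\in L^2$.

We first recall the definition of the Titchmarsh-Weyl matrices. For
$0\le k<n$ put
\[
f^{[k]}=f^{(k)},\qquad
f^{[2n-1-k]}=\sum_{j=k+1}^n(-1)^{j-k-1}\bigl(p_jf^{(j)}\bigr)^{(j-k-1)},
\]
and let $u_f(x)$ and $v_f(x)$ be the $n$-vectors whose $k$th components are
$f^{[k]}(x)$ and $f^{[2n-1-k]}(x)$ respectively. When no argument is shown,
these vectors are evaluated at $x=0$. Integration by parts gives
\begin{equation}\label{parts}
\int_0^X\sum_{j=0}^np_jf^{(j)}\overline{g^{(j)}}\,dx
=\int_0^X\M[f]\,\overline g\,dx+\ip{v_f(X)}{u_g(X)}-\ip{v_f}{u_g}.
\end{equation}
The limit-point hypothesis says that for non-real $\lambda$ the $L^2$
solutions of $\M[h]=\lambda h$ form a space of dimension $n$. Equivalently
\cite[\S\S17--18]{Naimark}, Green's formula has no term from infinity:
\begin{equation}\label{green}
(\M[f],g)-(f,\M[g])=\ip{v_f}{u_g}-\ip{u_f}{v_g}\qquad(f,g\in\Delta).
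\end{equation}
In particular, each of these solutions satisfies
\begin{equation}\label{norm}
\Im(\lambda)\,\|h\|^2=\Im\ip{v_h}{u_h}.
\end{equation}
Hence either of $u_h$, $v_h$ determines $h$ and may be prescribed freely.
The Dirichlet and Neumann matrices are defined by
\[
v_h=M_D(\lambda)u_h,\qquad u_h=-M_N(\lambda)v_h ,
\]
so that $M_DM_N=-I$. When they extend meromorphically to a neighbourhood of
$\lambda=0$, we call their residues there $\sigma_D$ and $\sigma_N$. Other
sign conventions are in use, but they do not affect the ranks.

The inequality (\ref{help}) is called \emph{valid} if it holds on $\Delta$
with a finite $K$. To pose the question one must presume that its left hand
integral exists on $\Delta$, at least as an improper integral. This is the
same as the customary strong limit-point condition, that the term
$\ip{v_f(X)}{u_g(X)}$ in (\ref{parts}) tends to zero (see
Section~\ref{hyp}). The integral then equals $(\M[f],f)-\ip{v_f}{u_f}$. By
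the Cauchy-Schwarz inequality, (\ref{help}) is therefore valid if and only
if there is a constant $C$ such that
\begin{equation}\label{bdry}
|\ip{v_f}{u_f}|\le C\,\|f\|\,\|\M[f]\|\qquad(f\in\Delta).
\end{equation}

The usual approach to (\ref{help}) goes back to Everitt \cite{Everitt}, who
characterised validity for $n=1$ by the sign of
$\Im(\lambda^2M_N(\lambda))$ on rays in the complex plane. His theory was
extended to order $2n$ by Dias \cite{Dias}, to Hamiltonian systems by
Brown, Evans and Marletta \cite{BEM}, and to abstract symmetric operators
by Langer \cite{Langer}. Bennewitz conjectured that in the meromorphic case
the condition
\begin{equation}\label{rank}
\rank(\sigma_D)+\rank(\sigma_N)=n
\end{equation}
is sufficient for validity. The proof in \cite{BM}, the only earlier one
known to us, quotes the criterion of Dias. To verify it, that proof splits
$\Cc^n$ into the ranges of the two residues, analyses three terms of the
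Laurent series of $M_N$ in block form, and estimates the blocks in two
sectors.

We retain from \cite{BM} the orthogonal splitting of $\Cc^n$, but apply it
directly to the boundary values in (\ref{bdry}). This deals with functions
for which $\|\M[f]\|\le\|f\|$; the others need only a local estimate at
$x=0$. Both the criterion and its verification are thereby avoided. The
division into an algebraic part and a local part has a precedent in
Bennewitz's theorem on regular second order problems \cite{Ben} (see also
\cite[Theorem 5.1]{CFK}), and corresponds to the separate study of the
$m$-function at $0$ and at $\infty$ by Kostenko \cite{K2}. The local
estimate is a trace inequality of the familiar Gagliardo-Nirenberg type,
and we include its proof.

The whole proof is in Section~\ref{proof}. In Section~\ref{converse} we
establish the converse, which was left open in \cite{BM}, and in
Section~\ref{hyp} we comment on the standing hypotheses.

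\section{The Bennewitz Conjecture}

The result to be proved is the following.

\begin{theorem}[Brown and Marletta]\label{main}
Let $M_N$, and therefore $M_D$, be meromorphic near $0$, and let
(\ref{rank}) hold. Then (\ref{bdry}) holds, and so the HELP inequality
(\ref{help}) is valid.
\end{theorem}

\subsection{Proof of the conjecture}\label{proof}

We need two lemmas, each obtained from a choice of $g$ in (\ref{green}).
The letter $C$ denotes various constants depending only on $\M$.

\begin{lemma}\label{local}
For $f\in\Delta$, $0\le j<2n$ and $0<t\le1$,
\[
|f^{[j]}(0)|\le C\,t^{-j-1/2}\bigl(\|f\|+t^{2n}\|\M[f]\|\bigr).
\]
In particular, with $t=1$,
\begin{equation}\label{trace}
|u_f|+|v_f|\le C\|f\|\qquad\mbox{whenever }\|\M[f]\|\le\|f\|.
\end{equation}
\end{lemma}

\noindent{\bf Proof}\,
Let $m=2n-1-j$. Each $y^{[l]}(0)$ is a non-zero multiple of $y^{(l)}(0)$
plus a combination of lower derivatives. So there is a polynomial $P$ with
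$P^{[l]}(0)=\delta_{lm}$ for $0\le l<2n$, and it is divisible by $x^m$.
Fix a smooth function $\chi$ equal to $1$ near $0$ and to $0$ on
$[1,\infty)$, and take
\[
g(x)=\chi(x/t)P(x).
\]
The right hand side of (\ref{green}) is then $\pm f^{[j]}(0)$. Moreover $g$
is supported in $[0,t]$, and $|g^{(l)}|\le Ct^{m-l}$ for $0\le l\le2n$ by
Leibniz's rule. Thus
\[
\|g\|\le Ct^{m+1/2}=Ct^{2n-j-1/2},\qquad \|\M[g]\|\le Ct^{-j-1/2},
\]
and the Cauchy-Schwarz inequality in (\ref{green}) gives the result.
\hfill$\Box$

\begin{lemma}\label{res}
Let $M_N$ and $M_D$ be meromorphic near $0$. Then each has at most a simple
pole there, and for $f\in\Delta$ and $c\in\Cc^n$,
\begin{equation}\label{small}
|\ip{v_f}{\sigma_Nc}|\le C|c|\,\|\M[f]\|,\qquad
|\ip{u_f}{\sigma_Dc}|\le C|c|\,\|\M[f]\|.
\end{equation}
Furthermore the ranges of $\sigma_N$ and $\sigma_D$ are orthogonal.
\end{lemma}

\noindent{\bf Proof}\,
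For $\lambda=i\epsilon$ with $0<\epsilon\le1$, let $h$ be the $L^2$
solution of $\M[h]=\lambda h$ with
\[
v_h=-\lambda c,\qquad u_h=\lambda M_N(\lambda)c .
\]
By (\ref{norm}) and (\ref{trace}),
$\epsilon\|h\|^2\le|v_h|\,|u_h|\le C\epsilon|c|\,\|h\|$. Hence
$\|h\|\le C|c|$, and $|u_h|\le C|c|$ by (\ref{trace}). So $M_N$ has at most
a simple pole, and as $\epsilon\to0$,
\[
u_h\to\sigma_Nc,\qquad v_h\to0,\qquad\|\M[h]\|\to0 .
\]
Taking $g=h$ in (\ref{green}) and letting $\epsilon\to0$ gives the first
inequality in (\ref{small}). The assertions about $M_D$ follow in the same
way from the solution with $u=\lambda c$ and $v=\lambda M_D(\lambda)c$.
Finally, put $f=h$ in the second inequality, with any vector $d$ in place
of $c$. In the limit it reads $\ip{\sigma_Nc}{\sigma_Dd}=0$.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{main}}\,
Let $f\in\Delta$, and suppose first that $\|\M[f]\|\le\|f\|$. By
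(\ref{rank}) and Lemma~\ref{res} we can fix an orthonormal basis
$e_1,\dots,e_n$ of $\Cc^n$, each member of which lies in the range of
$\sigma_N$ or in that of $\sigma_D$. In every term of
\[
\ip{v_f}{u_f}=\sum_{k=1}^n\ip{v_f}{e_k}\ip{e_k}{u_f},
\]
one factor is bounded by $C\|\M[f]\|$, by (\ref{small}), and the other by
$C\|f\|$, by (\ref{trace}). This gives (\ref{bdry}).

If instead $\|\M[f]\|>\|f\|$, apply Lemma~\ref{local} with
$t^{2n}=\|f\|/\|\M[f]\|$. Then $|f^{[j]}(0)|\le Ct^{-j-1/2}\|f\|$, and so
\[
|\ip{v_f}{u_f}|\le\sum_{k=0}^{n-1}|f^{[2n-1-k]}(0)|\,|f^{[k]}(0)|
\le Ct^{-2n}\|f\|^2=C\|f\|\,\|\M[f]\| .
\]
Thus (\ref{bdry}) holds in both cases. \hfill$\Box$

\subsection{A note on the converse}\label{converse}

The formulation (\ref{bdry}) also shows that the rank condition is
necessary. The first step, testing the inequality on $L^2$ solutions with
imaginary $\lambda$, is the one used for $n=1$ by Kostenko
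\cite[Section 3]{K1}.

\begin{theorem}
If $M_N$ is meromorphic near $0$ and (\ref{help}) is valid, then
(\ref{rank}) holds.
\end{theorem}

\noindent{\bf Proof}\,
Write $M_N(\lambda)=\lambda^{-1}\sigma_N+A+O(\lambda)$. Applying
(\ref{green}) to $L^2$ solutions for $\lambda$ and $\overline\lambda$ gives
$M_N(\overline\lambda)=M_N(\lambda)^*$, so $\sigma_N$ and $A$ are
Hermitian.

Let $c\in\ker\sigma_N$, and let $h$ be the $L^2$ solution for
$\lambda=i\epsilon$, $\epsilon>0$, with $v_h=c$. By (\ref{bdry}) and
(\ref{norm}),
\[
|\ip{M_N(i\epsilon)c}{c}|\le C\epsilon\|h\|^2
=C\,\Im\ip{M_N(i\epsilon)c}{c}.
\]
Letting $\epsilon\to0$ we find $|\ip{Ac}{c}|\le C\,\Im\ip{Ac}{c}=0$. By
polarisation, $A$ maps $\ker\sigma_N$ into its orthogonal complement, which
is the range of $\sigma_N$. We may therefore choose $d$ with
$Ac+\sigma_Nd=0$, and then
\[
M_N(\lambda)(c+\lambda d)=\lambda w(\lambda)
\]
with $w$ analytic at $0$. Multiplying by $-M_D(\lambda)$ and letting
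$\lambda\to0$ gives $c=-\sigma_Dw(0)$. Hence the range of $\sigma_D$
contains $\ker\sigma_N$, and the two ranks add up to at least $n$. Their
sum is at most $n$ by the orthogonality in Lemma~\ref{res}. \hfill$\Box$

\subsection{A note on the hypotheses}\label{hyp}

In the Introduction we made explicit two conventions which are tacit in
\cite{BM}. Neither weakens the theorem.

\begin{enumerate}
\item \emph{The endpoint at infinity.} Our proof of (\ref{bdry}) used only
the limit-point hypothesis. To pass to (\ref{help}) we used the strong
limit-point condition, and this is automatic once the left hand side of
(\ref{help}) is defined on $\Delta$.

Indeed, in that case
$B(f,g)=\lim_{X\to\infty}\ip{v_f(X)}{u_g(X)}$ exists for all
$f,g\in\Delta$, by (\ref{parts}) and polarisation. Give $\Delta$ its graph
norm, in which it is complete. For each $X$ the form
$\ip{v_f(X)}{u_g(X)}$ is bounded, by Lemma~\ref{local} applied on
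$[X,\infty)$. So $B$ is bounded, by the uniform boundedness principle. It
vanishes on functions of bounded support, and it remains to see that these
are dense. By von Neumann's formula, the closure of $C_0^\infty(0,\infty)$
has codimension in $\Delta$ equal to the sum $2n$ of the deficiency
indices. Its members have $u_f=v_f=0$, so the $2n$ test functions in the
proof of Lemma~\ref{local} (with $t=1$) span a complement. Hence $B=0$.

\item \emph{The endpoint at zero.} Smoothness must be understood on the
closed half-line: with smoothness on $(0,\infty)$ and regularity at $0$
alone, the conjecture is false. The obstruction is the one found by
Bennewitz \cite{Ben}, and a standard logarithmic coefficient (compare
\cite[Section 3]{CFK}) exhibits it.

Take $n=1$, with $p_1=x\log^2x$ near $0$ and $p_1=1$ for large $x$. Let
$p_0=x^2-\mu$. The spectrum is discrete, and we choose $\mu$ to make $0$ a
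Dirichlet eigenvalue, so that (\ref{rank}) holds. For small $t$ put
\[
R(x)=1/|\log x|,\qquad\chi_t(x)=\chi(x/t),\qquad f=(R-R(t))\chi_t .
\]
Since $p_1R'=1$ near $0$, this function lies in the maximal domain (now
defined by absolute continuity of $f$ and $p_1f'$), and
$|\ip{v_f}{u_f}|=R(t)$. For $0<s\le1$ we have
$|R(ts)-R(t)|\le R(t)^2|\log s|$. It follows that
$\|f\|=O(t^{1/2}R(t)^2)$, and that
\[
(p_1f')'=2\chi_t'+(R-R(t))(p_1\chi_t')'=O(t^{-1}),
\]
whence $\|\M[f]\|=O(t^{-1/2})$. Thus $\|f\|\,\|\M[f]\|=O(R(t)^2)$, and
(\ref{bdry}) fails as $t\to0$.
\end{enumerate}

\end{document}
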